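\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\overline{\mathcal{Z}}}
\newcommand{\A}{\mathcal{A}^{1/2}}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A converse of Pommerenke's theorem]{A converse of Pommerenke's theorem on the growth and zeros of solutions of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

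\begin{abstract}
Let $A$ be any analytic function in the unit disc. We prove that the Blaschke sums of the solutions of $f''+\lambda Af=0$, averaged over $|\lambda|=1$, are bounded above and below by the integral of $|A|^{1/2}$ over the set where $|A(z)|(1-|z|^2)^2$ exceeds a suitable absolute constant. This gives necessary and sufficient conditions on $A$ under which, locally uniformly in $\lambda$, the zeros satisfy the Blaschke condition, the zeros are uniformly separated, or the solutions belong to the Nevanlinna class.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks to what extent the zeros and the mean growth of the solutions of
\begin{equation}\label{eq:de}
f''+Af=0
\end{equation}
determine the size of the coefficient $A$, which is assumed to be analytic in the unit disc $\D$. Size is measured by the conformally invariant quantity
\[
a(z)=|A(z)|(1-|z|^2)^2 .
\]

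We first fix the notation. Area measure is denoted by $dm$. The space $H^\infty_\alpha$ has the norm $\sup_\D|A(z)|(1-|z|^2)^\alpha$, the Bergman space $\A$ is defined by $\int_\D|A|^{1/2}\,dm<\infty$, and $A\in F^p$ means that $|A(z)|^p(1-|z|^2)^{2p-1}\,dm(z)$ is a Carleson measure. The Bloch space $\mathcal B$ is defined by $g'\in H^\infty_1$. An analytic function $f$ is in the Nevanlinna class if the means $m(r,f)$ of $\log^+|f|$ over $|z|=r$ are bounded. Put $\varphi_\kappa(z)=(\kappa-z)/(1-\overline\kappa z)$ and $\varrho(z,\kappa)=|\varphi_\kappa(z)|$. A sequence is uniformly separated if $\inf_k\prod_{n\ne k}\varrho(z_n,z_k)>0$.

Several sufficient conditions are available.
\begin{enumerate}
\item[(i)] If $\nm{A}_{H^\infty_2}\le1$, then no non-trivial solution has two zeros (Nehari \cite{N}). For larger norms the Blaschke condition can fail \cite{G17}.
\item[(ii)] If $A\in\A$, then the solutions are in the Nevanlinna class, so their zeros satisfy the Blaschke condition (Pommerenke \cite{P}).
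\item[(iii)] If $A\in F^2$, then the zero-sequences are uniformly separated \cite{GN} and the solutions lie in a Hardy space \cite{G25}. Both statements were conjectured by Gr\"ohn, Nicolau and R\"atty\"a \cite{GNR}, who proved them for equations with a zero-free solution.
\end{enumerate}

Much less is known in the opposite direction. Heittokangas \cite{H} showed that if the zeros of all solutions satisfy the Blaschke condition, then $\int_\D|A|^\alpha\,dm<\infty$ for every $\alpha<1/2$. This does not separate any two coefficients in $H^\infty_2$. There are also converse results for the sums $\sum(1-|z_n|)^{1+\alpha}$ with $\alpha>0$ \cite{HRa}. The problem of finding a necessary and sufficient condition in the Blaschke case is the subject of \cite{HRe}.

No condition on $|A|$ can solve this problem for a single equation. Indeed, for $\lambda\neq0$ the equation $f''+\lambda(1-z)^{-4}f=0$ has the solutions $(1-z)\exp(\pm\sqrt{-\lambda}/(1-z))$, and the zeros of all their combinations satisfy the Blaschke condition only when $\lambda<0$; see \cite{H} for $\lambda=-1$. We show that the obstruction disappears once the phase of the coefficient is allowed to vary. For the family
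\begin{equation}\label{eq:fam}
f''+\lambda Af=0,\qquad \lambda\in\C,
\end{equation}
the problem has a complete answer, with no a priori assumption on $A$.

\section{Results}

Let $\{z_n\}$ be the non-zero zeros of the solution of \eqref{eq:de} with $f(0)=0$ and $f'(0)=1$, and define
\[
\Z(A)=\sum_n\log\frac1{|z_n|},\qquad \ZZ(A)=\frac1{2\pi}\int_0^{2\pi}\Z(e^{i\theta}A)\,d\theta .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $0<c<C<\infty$ such that, for every $A$ analytic in $\D$,
\[
c\int_{\{a>C\}}|A|^{1/2}\,dm\le\ZZ(A)\le\sup_{|\lambda|\le1}\Z(\lambda A)\le C\int_{\{a>c\}}|A|^{1/2}\,dm .
\]
\end{theorem}

The upper estimate follows quickly from Nehari's theorem. The substance of the paper is the lower estimate, and with it the necessity in the results below. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$.

\subsection{Distribution of zeros}
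The first corollary says that Pommerenke's condition, and the condition $A\in F^p$, are equivalent to statements about zeros. Let $A_\kappa=(A\circ\varphi_\kappa)(\varphi_\kappa')^2$. If a non-trivial solution of \eqref{eq:de} vanishes at $\kappa$, then the product of $\varrho(z,\kappa)$ over its other zeros $z$ equals $\exp(-\Z(A_\kappa))$.

\begin{corollary}\label{cor:norm}
For every $A$ analytic in $\D$,
\[
\sup_{\lambda\ne0}\frac{\Z(\lambda A)}{|\lambda|^{1/2}}\asymp\int_\D|A|^{1/2}\,dm .
\]
For $1/2<p<\infty$, with constants depending only on $p$,
\[
\int_\C\Z(\lambda A)\,\frac{dm(\lambda)}{|\lambda|^{2+p}}\asymp\int_\D|A(z)|^p(1-|z|^2)^{2p-1}\,dm(z).
\]
In particular, $A\in F^p$ if and only if $\sup_{\kappa\in\D}\int_\C\Z(\lambda A_\kappa)|\lambda|^{-2-p}\,dm(\lambda)<\infty$.
\end{corollary}

The next corollary shows that the conditions of Nehari and Pommerenke, added together, account for all coefficients whose Blaschke sums stay bounded.

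\begin{corollary}\label{cor:zeros}
Let $A$ be analytic in $\D$.
\begin{enumerate}
\item[\rm(i)] $\Z(\lambda A)$ is bounded for $\lambda$ near the origin if and only if $A\in\A+H^\infty_2$.
\item[\rm(ii)] $\Z(\lambda A)$ is locally bounded in $\C$ if and only if $\int_{\{a>\e\}}|A|^{1/2}\,dm<\infty$ for every $\e>0$. Equivalently, $A=A_1+A_2$ with $A_1\in\A$ and $\nm{A_2}_{H^\infty_2}$ arbitrarily small.
\item[\rm(iii)] For every $R>0$ the zero-sequences of all non-trivial solutions of \eqref{eq:fam} with $|\lambda|\le R$ are uniformly separated, with a constant depending on $R$, if and only if the restriction of $|A|^{1/2}\,dm$ to $\{a>\e\}$ is a Carleson measure for every $\e>0$.
\end{enumerate}
\end{corollary}

\subsection{Mean growth}
Let $\mathcal F_R$ consist of the solutions of \eqref{eq:fam} with $|\lambda|\le R$ and $|f(0)|+|f'(0)|\le1$. We say that $\mathcal F_R$ is bounded in the Nevanlinna class if $m(r,f)$ is bounded for $0<r<1$ and $f\in\mathcal F_R$.

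\begin{theorem}\label{thm:nev}
Let $A$ be analytic in $\D$. The family $\mathcal F_R$ is bounded in the Nevanlinna class for some $R>0$ if and only if
\[
A=A_1+g'',\qquad A_1\in\A,\quad g\in H^1\cap\mathcal B .
\]
It is bounded for every $R>0$ if and only if such a decomposition exists with $\nm{g''}_{H^\infty_2}$ arbitrarily small.
\end{theorem}

All these criteria concern bounds that are uniform in $\lambda$. We do not obtain a corresponding criterion for Hardy spaces.

\subsection{The method}
A region of unit hyperbolic size where $a$ is large ought to contain about $a^{1/2}$ zeros. It fails to do so when the solution there is a single Liouville--Green exponential, and this can happen for most $\lambda$. We must show that such regions are rare.

Where $a$ is large but bounded, a random walk is used to show that a solution with few zeros forgets its initial values (Section~\ref{sec:mod}). Where $a$ is very large, we show that nearby regions with few zeros cannot pile up on one another in the flat metric $|A|^{1/2}|dz|$ (Section~\ref{sec:high}). A count in the dyadic tree joins the two parts.

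Some ideas have earlier relatives. For automorphic coefficients, zero counting is related to Lyapunov exponents in \cite{DD}, and the tree-like geometry of large coefficients is studied in \cite{D}. Lemma~\ref{lem:rigid} is in the spirit of Simon's local Borg--Marchenko theorem \cite{S}. None of these results is used below.

\section{Auxiliary results on local behavior}

Let $d$ be the hyperbolic distance of curvature $-1$, and let $\Delta(z,r)$ be the hyperbolic discs. Put $d\mu=dm/(1-|z|^2)$, so that $|A|^{1/2}\,dm=a^{1/2}\,d\mu$.

We use the binary tree of dyadic Carleson squares $Q$. A square of generation $n\ge0$ has size $\ell(Q)=2^{-n}$, a closed top half $Q^+$ on which $2^{-n-1}\le1-|z|\le2^{-n}$, and a center $z_Q\in Q^+$. For the root, $z_Q=0$. Fix $r_0\ge4$ so large that $\Delta(z_Q,r_0-2)$ always contains the top halves of $Q$ and of its father. Define
\[
\sigma_r(z)=\sup_{\Delta(z,r)}a^{1/2},\quad \sigma=\sigma_{r_0},\quad \sigma(Q)=\sigma(z_Q),\quad s(Q)=\max_{Q^+}a^{1/2}.
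\]
Neighborhoods of a given set with two fixed radii have comparable $\mu$-measure. Hence, for fixed $r$ and all $t>0$,
\begin{equation}\label{eq:cover}
\mu\{\sigma_r>t\}\asymp\sum_{s(Q)>t}\ell(Q)\asymp\sum_{\sigma(Q)>t}\ell(Q).
\end{equation}
Integrating in $t$ gives the same comparisons for non-negative increasing functions of these quantities. By the subharmonicity of $|A|^{1/2}$, $\sigma(z)$ is at most a constant times the hyperbolic mean of $a^{1/2}$ over $\Delta(z,r_0+1)$. Therefore, for an absolute $c>0$,
\begin{equation}\label{eq:sub}
\int_{\{\sigma>t\}}\sigma\,d\mu\lesssim\int_{\{a>ct^2\}}a^{1/2}\,d\mu,\qquad t\ge0 .
\end{equation}

To a solution $f$ of \eqref{eq:fam} we attach the vector
\[
F(z)=\big(f(z)e^{b(z)},\,f'(z)e^{-b(z)}\big),\qquad b(z)=\tfrac12\log\frac1{1-|z|^2},
\]
and similarly $G$ to $g$. Then $F(\zeta)=M_\lambda(z,\zeta)F(z)$, where the matrix $M_\lambda$ is entire in $\lambda$ and has determinant one.

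\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\rm(i)] If $\zeta,\xi\in\Delta(z,r_0)$, then $\log\nm{M_\lambda(\zeta,\xi)}\lesssim1+|\lambda|^{1/2}\sigma(z)$.
\item[\rm(ii)] Let $|\lambda|\le1$ and $\zeta\in\Delta(z,1)$. A non-trivial solution $f$ has $\lesssim1+\sigma(z)$ zeros $w$ in $\Delta(\zeta,3/2)$, and for $\xi\in\Delta(\zeta,1)$,
\[
\log|f(\xi)|=\log|F(\zeta)|-b(\zeta)+\sum_w\log\varrho(\xi,w)+O(1+\sigma(z)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Gronwall's lemma to $(1+|\lambda|^{1/2}\sigma(z))|f|+(1-|z|)|f'|$ on the segment from $\zeta$ to $\xi$. By (i), the function $\log|f|-\log|F(\zeta)|+b(\zeta)$ is at most $C(1+\sigma(z))$ in $\Delta(\zeta,2)$. By Cauchy's estimate it is at least $-C$ somewhere in $\Delta(\zeta,1/2)$. Now (ii) follows from the Poisson--Jensen formula and Harnack's inequality.
\end{proof}

Let $\Pi u(z)$ be the mean of $u$ over $\Delta(z,1)$ with respect to hyperbolic area. Since $b(\varphi_z(\zeta))=b(z)+b(\zeta)+\log|1-\overline z\zeta|$, we have $\Pi b=b+\beta_0$ with a constant $\beta_0>0$. For analytic $f\not\equiv0$ put $U_f=\Pi\log|f|\ge\log|f|$. Jensen's formula gives
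\[
n_f(z):=\Pi U_f(z)-U_f(z)=\sum_{f(w)=0}\Theta(d(z,w)),
\]
where $\Theta$ is continuous, positive on $[0,2)$ and zero on $[2,\infty)$. For solutions with $|\lambda|\le1$, Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:U}
\big|U_f(\zeta)+b(\zeta)-\log|F(z)|\big|\lesssim1+\sigma(z),\qquad\zeta\in\Delta(z,1).
\end{equation}

From now on $f_\lambda$ is the solution of \eqref{eq:fam} with $f_\lambda(0)=0$ and $f_\lambda'(0)=1$, and $z_n(\lambda)$ are its non-zero zeros. By Jensen's formula, $\Z(\lambda A)$ is an increasing limit of subharmonic functions of $\lambda$. Hence $\ZZ(RA)$ increases with $R$ and dominates the mean of $\Z(\lambda A)$ over $|\lambda|<R$.

\section{Proof of the upper estimate in Theorem~\ref{thm:main}}

We use the following form of Nehari's theorem, which is what his proof shows.

\begin{oldtheorem}[\protect{\cite{N}}]\label{th:nehari}
If a non-trivial solution of \eqref{eq:de} vanishes at two distinct points, then $a>1$ somewhere on the hyperbolic segment joining them.
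\end{oldtheorem}

By \eqref{eq:sub} it suffices to prove $\Z(A)\lesssim I:=\int_{\{\sigma>1\}}\sigma\,d\mu$. Let $S=\{a>1\}$. Each radius $[0,z_n]$ meets $S$. If there are zeros $z_n$ in $\Delta(0,3/2)$, then $\sigma(0)>1$. Their contribution is then $\lesssim\sigma(0)\lesssim I$, by Lemma~\ref{lem:local}(ii) with $\xi\to0$ and by \eqref{eq:cover}. For the other zeros we may replace $\log(1/|z_n|)$ by $1-|z_n|$.

If $d(z_n,S)\le3$, then $\sigma>1$ on $\Delta(z_n,1)$. These zeros contribute
\[
\lesssim\int_{\{\sigma>1\}}\#\{n:z_n\in\Delta(z,1)\}\,d\mu(z)\lesssim I .
\]
If $d(z_n,S)>3$, let $\xi_n$ be the last point of $[0,z_n]$ at distance $3$ from $S$. Suppose that $d(\xi_n,\xi_k)\le1$ for some $k\neq n$. Hyperbolic triangles are $\log(1+\sqrt2)$-thin, so every point of the segment from $z_n$ to $z_k$ is at distance less than $3$ from $[\xi_n,z_n]\cup[\xi_k,z_k]$. The segment then misses $S$, contrary to Theorem~\ref{th:nehari}. Thus the discs $\Delta(\xi_n,1/2)$ are disjoint. They lie in $\{\sigma>1\}$, so $\sum(1-|z_n|)\le\sum(1-|\xi_n|)\lesssim I$. \qed

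\section{Auxiliary results for moderately large coefficients}\label{sec:mod}

\begin{proposition}\label{prop:mod}
There are absolute constants $c_0>1$ and $C$ such that, for all bounded $A$ and all $t\ge c_0$,
\[
\mu\{\sigma>c_0\}\le C_t\,\ZZ(A)+C\int_{\{\sigma>t\}}\sigma\,d\mu,
\]
where $C_t$ depends only on $t$.
\end{proposition}

\begin{lemma}\label{lem:ric}
Let $B\in H^\infty_2$, and let $\psi$ be analytic in $\D\times\D$ with $\psi_z+\psi^2=-\lambda B(z)$. Then $\nm{B}_{H^\infty_2}\lesssim1$.
\end{lemma}

\begin{proof}
Write $\beta=\nm{B}_{H^\infty_2}$. The function $\exp\int\psi\,dz$ is a zero-free solution for the coefficient $\lambda B$. Lemma~\ref{lem:local}(ii) and the gradient estimate for harmonic functions give $\nm{\psi(\cdot,\lambda)}_{H^\infty_1}\lesssim1+|\lambda\beta|^{1/2}$. If $\psi=\psi_0+\lambda\psi_1+\cdots$, then $\nm{\psi_0}_{H^\infty_1}\lesssim1$ and $\nm{\psi_1}_{H^\infty_1}\lesssim1+\beta^{1/2}$. Since $B=-\psi_1'-2\psi_0\psi_1$, we get $\beta\lesssim1+\beta^{1/2}$.
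\end{proof}

For $x\in\D$, let $g_\lambda$ be the solution with $G_\lambda(x)=(0,1)$, and let $h_\lambda=g_\lambda/g_0$. Then $h_\lambda$ is analytic in $\D$, $h_\lambda(x)=1$ and $h_0\equiv1$. Define
\[
D_x(z)=\frac1{2\pi}\int_0^{2\pi}U_{h_{e^{i\theta}}}(z)\,d\theta\ge0,\qquad E=\{\sigma_{1/4}>c_0,\ \sigma\le t\}.
\]

\begin{lemma}\label{lem:scalar}
If the absolute constant $c_0$ is large enough, then for all $t$ and $L$ there is $\eta=\eta(t,L)>0$ such that $\int_\D n_{h_\lambda}(z)\,dm(\lambda)\ge\eta$ whenever $z\in E$ and $D_x(z)\le L$.
\end{lemma}

\begin{proof}
By conformal invariance let $z=0$. Suppose that the integral tends to zero along a sequence of counterexamples. By \eqref{eq:U}, the mean of $\log|G_\lambda(0)|$ over $|\lambda|=1$ exceeds $\log|G_0(0)|$ by at most $L+Ct$. After division by an outer function of $\lambda$, we have $|G_\lambda(0)|\le1$ in $\D$ and $|G_0(0)|\ge e^{-L-Ct}$.

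Along a subsequence the coefficients converge in $\Delta(0,r_0)$, the points $x$ converge in $\overline\D$, and the solutions converge to a family $g\not\equiv0$ analytic in $(z,\lambda)$. Dividing by a function of $\lambda$, we may assume that $g(\cdot,\lambda)\not\equiv0$ for every $\lambda$. By Hurwitz's theorem, $g$ has no zeros in $\Delta(0,1)$ except possibly at $\lim x$. Indeed, such a zero would persist for an open set of $\lambda$.

By the maximum principle, each of the circles $d(0,\cdot)=1/2$ and $d(0,\cdot)=3/4$ contains a point where the limit coefficient has modulus at least $c_0^2$. The hyperbolic disc of radius $1/10$ about one of these points avoids $\lim x$. Lemma~\ref{lem:ric}, applied in that disc to $\psi=g_z/g$, gives $c_0\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mod}]
Let $\zeta_k$ be the Markov chain in which $\zeta_{k+1}$ is distributed in $\Delta(\zeta_k,1)$ according to hyperbolic area. We write $\Prob_x$ and $\E_x$ when $\zeta_0=x$. The sequence $b(\zeta_k)-\beta_0k$ is a martingale with bounded increments, so $|\zeta_k|\to1$ almost surely. Also $U_f(\zeta_k)-\sum_{j<k}n_f(\zeta_j)$ is a martingale for each analytic $f\not\equiv0$. Taking $f=\varphi_w$, we obtain
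\begin{equation}\label{eq:green}
\E_x\sum_{k\ge0}\Theta(d(\zeta_k,w))=-U_{\varphi_w}(x)\asymp1-\varrho(x,w).
\end{equation}
Since $\mathbf 1_{\Delta(w,1)}\lesssim\Theta(d(\cdot,w))\lesssim\Pi^2\mathbf 1_{\Delta(w,1)}$, it follows that
\begin{equation}\label{eq:occ}
\E_0\sum_{k\ge1}u(\zeta_k)\asymp\int_\D u\,d\mu,\qquad u\ge0 .
\end{equation}
Let $\bar n$ be the mean of $n_{f_\lambda/z}$ over $|\lambda|=1$. By \eqref{eq:green} and Jensen's formula,
\begin{equation}\label{eq:tot}
D_0(0)+\E_0\sum_{k\ge0}\bar n(\zeta_k)=\ZZ(A).
\end{equation}

\emph{Step 1.} Let $\tau$ be a bounded stopping time. The process $D_x(\zeta_k)$ is a non-negative submartingale. Since $U_{h_\lambda}(x)\ge0$ and $U_{h_\lambda}$ is subharmonic in $\lambda$,
\[
\frac1\pi\int_\D\E_x\sum_{k<\tau}n_{h_\lambda}(\zeta_k)\,dm(\lambda)\le\E_xD_x(\zeta_\tau).
\]
Doob's inequality and Lemma~\ref{lem:scalar} now give, for $n\ge1$ and $L>0$,
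\begin{equation}\label{eq:step1}
\Prob_x\big(\#\{k<\tau:\zeta_k\in E\}\ge n\big)\le\Big(\frac1L+\frac{\pi}{n\,\eta(t,L)}\Big)\E_xD_x(\zeta_\tau).
\end{equation}

\emph{Step 2.} Let $x\in E$. Put $s_k=\sigma(\zeta_k)$ if $\sigma(\zeta_k)>t$, and $s_k=0$ otherwise. Let $\delta$ be a small absolute constant. Let $\tau\ge1$ be the first $k$ such that $s_0+\dots+s_k>\delta(k+1)$, or $n$ of the points $\zeta_0,\dots,\zeta_{k-1}$ lie in $E$. We truncate $\tau$ at a large integer, which is later sent to infinity. We claim that
\begin{equation}\label{eq:step2}
\E_xD_x(\zeta_\tau)\le C_t+C\,\E_x\sum_{k\le\tau}\bar n(\zeta_k),
\end{equation}
with constants independent of $n$.

Fix $|\lambda|=1$. Let $f$ be the multiple of $f_\lambda$ with $|F(x)|=1$, and let $g=g_\lambda$. Decompose $G(\zeta_k)=\gamma_kF(\zeta_k)+G_k^\perp$ orthogonally. Then $|\gamma_0|\le1$, and $|G_k^\perp|\le1/|F(\zeta_k)|$ because $|\det(F,G)|\le1$. By Lemma~\ref{lem:local}(i),
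\[
|\gamma_{k+1}-\gamma_k|\le e^{C(t+\delta k)}|F(\zeta_k)|^{-2},\qquad k<\tau .
\]
Apply Lemma~\ref{lem:local}, with $z=\zeta_{\tau-1}$, to $g-\gamma_\tau f$ and to $f$. In $\Delta(\zeta_\tau,1)$ we obtain
\[
\Big|\frac gf\Big|\le\Sigma\prod_w\varrho(\cdot,w)^{-1},\qquad\Sigma=1+\sum_{k\le\tau}e^{C(t+\delta k)}|F(\zeta_k)|^{-2},
\]
where $w$ runs over the zeros of $f$ in $\Delta(\zeta_\tau,3/2)$. Hence
\begin{equation}\label{eq:gf}
U_g(\zeta_\tau)-U_f(\zeta_\tau)\le\log\Sigma+Cn_f(\zeta_\tau).
\end{equation}

The process $(U_f+b)(\zeta_k)$ has drift at least $\beta_0$. By \eqref{eq:U}, its martingale increments are $O(1+\sigma(\zeta_k))$. Let $Y_k$ be the martingale formed by the increments at the times when $s_k=0$. The remaining increments before a time $k\le\tau$ add up to $O(\delta k)$, so
\[
\log|F(\zeta_k)|\ge Y_k+\beta_0k-C(t+\delta k),\qquad k\le\tau .
\]
For small $\delta$ this gives $\log\Sigma\le C_t+2\sup_k(-Y_k-\beta_0k/4)$. The increments of $Y_k$ are $O(t)$, so $\exp(-\vartheta(Y_k+\beta_0k/4))$ is a supermartingale for some $\vartheta=\vartheta(t)>0$. Thus $\E_x\log\Sigma\le C_t$.

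Finally, by \eqref{eq:U},
\[
\E_xU_f(\zeta_\tau)\le-b(x)+Ct+\E_x\sum_{k<\tau}n_f(\zeta_k),\qquad \E_xU_{g_0}(\zeta_\tau)\ge-b(x)-C .
\]
Combine these with \eqref{eq:gf} and $U_{h_\lambda}=U_g-U_{g_0}$, and average over $\lambda$. The zero of $f$ at the origin contributes $O(1)$ by \eqref{eq:green}. This proves \eqref{eq:step2}.

\emph{Step 3.} Start the chain at the origin, and let $V$ be its number of visits to $E$. Since $A$ is bounded, $\E_0V<\infty$. Call a time $j$ \emph{bad} if $s_j+\dots+s_{j+k}>\delta(k+1)$ for some $k\geq0$. Covering the bad times from left to right by disjoint blocks of this kind, we see that there are at most $\delta^{-1}\sum_ks_k$ of them.

At each visit to $E$, restart the stopping rule of Step~2. Unless the time of the visit is bad, or the visit is one of the last $n-1$, the event in \eqref{eq:step1} occurs for the restarted chain. Each time $k$ belongs to at most $n+1$ of the stopping intervals. Choose $L$, and then $n$, so large that the factor in \eqref{eq:step1} times the constant $C_t$ in \eqref{eq:step2} is at most $1/2$. The Markov property and \eqref{eq:tot} give
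\[
\E_0V\le n\,\Prob_0(V>0)+\delta^{-1}\E_0\sum_ks_k+\tfrac12\E_0V+C_t\,\ZZ(A).
\]
Moreover, $\Prob_0(V>0)\le C_t\ZZ(A)$, by \eqref{eq:tot} and by \eqref{eq:step1} with $x=0$ and $n=L=1$. Hence \eqref{eq:occ} and \eqref{eq:cover} bound $\mu(E)$ by the right-hand side of the assertion. It remains to note that $\mu\{\sigma>c_0\}\lesssim\mu(E)+\mu\{\sigma>t\}$, by \eqref{eq:cover}.
\end{proof}

\section{Auxiliary results for very large coefficients}\label{sec:high}

Let $\Lambda>1$ be an absolute constant, to be fixed in Section~\ref{sec:lower}. Constants in this section may depend on $\Lambda$. A square $Q$ is \emph{regular of level $t$} if $t<s(Q)\le2t$ and $\sigma(Q)\le\Lambda s(Q)$.

For such a square, Cauchy's estimate shows that $A$ is nearly constant in a disc of radius $\asymp\ell(Q)$ about a point of $Q^+$ where $a^{1/2}=s(Q)$. We invert $T^{-1}\int\sqrt{-A}\,dz$ there, with $T=c_1t$ and a small constant $c_1$. This gives a univalent map $\chi\colon\{|x|<8\}\to\Delta(z_Q,r_0-1)$ with
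\[
A(\chi)(\chi')^2=-T^2,\qquad|\chi'|\asymp\ell(Q).
\]
We call $\chi$, and also $\chi(\pm x+\xi)$ with $|\xi|\le1/2$, a \emph{chart} of $Q$. Write $\lambda=\omega^2$ and $k=T\omega$. If $f$ solves \eqref{eq:fam}, then $y=f(\chi)(\chi')^{-1/2}$ solves
\begin{equation}\label{eq:flat}
y''=(k^2+V)y,
\end{equation}
where $-2V$ is the Schwarzian derivative of $\chi$. For $|x|\le5$ we have $|V|\lesssim1$ and $|(y,y')|\asymp|F(\chi)|$. On charts we always use the vectors $(y,y')$, so that transfer matrices are analytic in $x$ and $\lambda$.

The first lemma is the classical Liouville--Green approximation \cite{O}.

\begin{lemma}\label{lem:LG}
For large $k$ in a sector $|\arg k-\theta_0|<\pi/3$, equation \eqref{eq:flat} has solutions $y_\pm$, analytic in $k$, such that
\[
y_\pm=e^{\pm kx}(1+O(1/k)),\qquad y_\pm'=\pm ke^{\pm kx}(1+O(1/k)),\qquad|x|\le2 .
\]
If $\big|\log|\beta/\alpha|\big|\le2|k|$, then $\alpha y_++\beta y_-$ has $\gtrsim|k|$ zeros in $|x|<2$.
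\end{lemma}

\begin{proof}
Put $y_+=e^{kx}u$ and solve
\[
u(x)=1+\int_{x_*}^x\frac{1-e^{-2k(x-\xi)}}{2k}\,V(\xi)u(\xi)\,d\xi
\]
by iteration along segments from $x_*=-4e^{-i\theta_0}$. On these segments $\re k(x-\xi)\ge0$. The solution $y_-$ is obtained in the same way, and the last assertion follows from Rouch\'e's theorem.
\end{proof}

The next lemma says that two different charts cannot be matched by a small transfer matrix. It rests on the behavior at $\lambda=0$.

\begin{lemma}\label{lem:rigid}
There are $\e_0,T_0>0$ with the following property. If $\chi_1,\chi_2$ are charts with the same $T\ge T_0$ and with disjoint images, then
\[
\log\nm{M_\lambda(\chi_1(x),\chi_2(x))}>\e_0T
\]
for some $|x|\le1/64$ and $|\lambda|\le1$.
\end{lemma}

\begin{proof}
Let $M^r(x_1,x_2;k)$ be the transfer matrix from $\chi_1(x_1)$ to $\chi_2(x_2)$ acting on the vectors $(y,y'/r)$. Consider the statement
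\begin{equation}\label{eq:ind}
\log\nm{M^r(x,x+\xi;k)}\le H\qquad\text{for }|x|\le\rho,\ |k|\le r .
\end{equation}
Let $\theta$ be a small constant. Suppose that \eqref{eq:ind} holds with $\rho\ge1/128$ and $|\xi|\le1/4$, that $r$ is large, and that $H/r$ is small, both in terms of $\theta$. We show that \eqref{eq:ind} then holds with new parameters satisfying
\begin{equation}\label{eq:new}
r'=\theta r,\quad H'=\theta^2H+C_\theta,\quad|\xi'-\xi|+|\rho'-\rho|\le C_\theta(H+1)/r .
\end{equation}

Let $\theta^4r\le|k|\le r$. Take $y_\pm$ from Lemma~\ref{lem:LG} for $\chi_1(x)$, and $\tilde y_\pm$ for $\chi_2(x+\xi)$. Continuation from the first chart to the second gives $y_\pm=c_{\pm+}\tilde y_++c_{\pm-}\tilde y_-$. For small $x$ and $\delta$, the norms of $M^r(x,x+\xi+\delta;k)$ and $M^{\theta r}(x,x+\xi+\delta;k)$ are comparable, with constants depending on $\theta$, to
\begin{equation}\label{eq:four}
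|c_{++}e^{k\delta}|+|c_{--}e^{-k\delta}|+|c_{+-}e^{-k(2x+\delta)}|+|c_{-+}e^{k(2x+\delta)}| .
\end{equation}
So \eqref{eq:ind} implies
\[
|c_{++}|+|c_{--}|\le C_\theta e^H,\qquad|c_{+-}|+|c_{-+}|\le C_\theta e^{H-2\rho|k|}\le e^{-4H-|k|/100}.
\]
The determinant of the coefficients is $1+O(1/k)$. Therefore $|c_{++}c_{--}|\asymp1$ and $\big|\log|c_{++}|\big|\le H+C_\theta$.

Any other solution with the asymptotics of $y_+$ has the form $\alpha y_++\beta y_-$, with $|\alpha|\asymp1$ and $|\beta|\lesssim e^{-4|k|}$. Evaluating it at $x=0$ in the second chart shows that $|c_{++}|$ changes only by a bounded factor when the sector is changed. For the same reason $|c_{++}(-k)|\asymp|c_{--}(k)|$.

Glue the harmonic functions $\log|c_{++}|$ from finitely many sectors by a partition of unity. On $2\theta^4r<|k|<r/2$ the result has Laplacian $O_\theta(r^{-2})$. Subtracting a bounded potential and taking the odd part, we find that on this annulus
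\[
\log|c_{++}|=\re\sum_{j\text{ odd}}b_jk^j+O_\theta(1),
\]
where $j$ takes both signs. The harmonic function here is bounded by $H+C_\theta$. Consequently $|b_1|\lesssim(H+C_\theta)/r$, and on $|k|=\theta r$ the terms with $j\ne1$ add up to $O(\theta^3(H+C_\theta))$.

Choose $\delta=-b_1$, $\xi'=\xi+\delta$ and $\rho'=\rho-|\delta|-H/(\theta r)$. For $|k|=\theta r$ and $|x|\le\rho'$, the first two terms of \eqref{eq:four} are at most $\exp(C\theta^3H+C_\theta)$, and the last two are at most $C_\theta$. Fix $\theta$ with $C\theta\le1$. The maximum principle in $k$ now gives \eqref{eq:new}.

If the lemma fails, then \eqref{eq:ind} holds with $r=T$, $H=2\e_0T$, $\xi=0$ and $\rho=1/64$. Iterate \eqref{eq:new} until $r\asymp\sqrt T$. At step $j$ we have $r_j=\theta^jT$ and $H_j\le2\e_0\theta^{2j}T+2C_\theta$. Thus $\sum_j(H_j+1)/r_j\lesssim\e_0+T^{-1/2}$, and the iteration is legitimate when $\e_0$ is small and $T$ is large. At the end $H\lesssim1$. But at $k=0$ the upper right entry of $M^r(0,\xi;0)$ is
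\[
r\,\frac{\chi_2(\xi)-\chi_1(0)}{\sqrt{\chi_1'(0)\chi_2'(\xi)}} .
\]
Its modulus is $\gtrsim\sqrt T$ by Koebe's one-quarter theorem, since the images are disjoint. This is a contradiction for large $T$.
\end{proof}

In the next lemma, circles are centered at the origin, and a set is called \emph{large} if its part in $|\omega|>1$ has infinite measure with respect to $dm(\omega)/|\omega|^2$. Locally bounded subharmonic functions belong to $W^{1,2}_{\rm loc}$. We use representatives that are absolutely continuous on almost every circle.

\begin{lemma}\label{lem:sh}
\begin{enumerate}
\item[\rm(i)] Let $p(x,\omega)$, $|x|\le1/2$, be measurable, even and subharmonic in $\omega\in\C$, and $O(1+|\omega|)$. Suppose that for almost every $\omega$ it is a function of $\re\omega x$. Then
\[
\Phi_p(\omega)=\frac1\omega\int_{|x|<1/2}p(x,\omega)\,\overline x\,dm(x)
\]
is real, odd, and continuous on almost every circle. The set $\{|\Phi_p|<\delta\}$ is large for each $\delta>0$.
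\item[\rm(ii)] Let $v\ge0$ be even, subharmonic in $\C$ and $O(1+|\omega|)$. If $v$ has a zero on almost every circle and vanishes on a large set, then $v\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A rotation of $x$ shows that $\Phi_p$ is real. By Caccioppoli's inequality, $\Phi_p\in W^{1,2}_{\rm loc}(\C\setminus\{0\})$, and its Dirichlet integrals over the annuli $r<|\omega|<2r$, $r\ge1$, are bounded. So on half of the circles in each such annulus, $\Phi_p$ is H\"older continuous in the angle with a fixed constant. Being odd, it has a zero on each of these circles. Hence $|\Phi_p|<\delta$ on an arc of fixed angular length.

(ii) We use Carleman's method. Put $y(\tau)^2=\int_0^{2\pi}v(e^{\tau+i\theta})^2\,d\theta$, and let $\vartheta(\tau)$ be the angular measure of $\{v=0\}$ on $|\omega|=e^\tau$. As $v$ is even, the arcs on which $v>0$ have length at most $\pi-\vartheta/2$. The inequality $\Delta v^2\ge2|\nabla v|^2$, together with the inequalities of Wirtinger and Cauchy--Schwarz, gives $y''\ge(1+\vartheta/\pi)y$ in the sense of distributions. The function $y$ is increasing, convex and $O(e^\tau)$ as $\tau\to\infty$. Hence $q=e^{-\tau}(y+y')$ is bounded for $\tau>0$, and $q'\ge\vartheta e^{-\tau}y/\pi$. If $v\not\equiv0$, then $q$, and so also $e^{-\tau}y$, is eventually bounded below by a positive constant. It follows that $\int^\infty\vartheta\,d\tau<\infty$, a contradiction.
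\end{proof}

We come to the key packing estimate. If $P$ is $Q$ or an ancestor of $Q$, let $L(P,Q)$ be the sum of $1+\sigma(Q')$ over the chain of squares $Q'$ from $P$ to $Q$, including both ends. Let $0<\e<1$ and $t\ge1/\e$.
\begin{itemize}
\item A square $Q$ is \emph{$(t,\e)$-quiet} if it is regular of level $t$ and
\[
\int_{|\lambda|<1/\e}\#\{n:z_n(\lambda)\in\Delta(z_Q,1/\e)\}\,dm(\lambda)\le\e t .
\]
\item A square $P$ is \emph{$(t,\e)$-fresh} if there is an analytic map $\Gamma\colon\{|\lambda|<1/\e\}\to\C^2$ with $\big|\log|\Gamma|\big|\le t^{1/2}$ such that the angle between the complex lines of $F_\lambda(z_P)$ and $\Gamma(\lambda)$ is at most $\exp(-t^{3/2})$ for $\lambda$ outside a set of area $\e$.
\end{itemize}
The root is always fresh, since $F_\lambda(0)=(0,1)$.

\begin{proposition}\label{prop:pack}
For each $K\ge1$ there is $N_K$ such that the following holds for each $i_0$ and all sufficiently small $\e=\e(K,i_0)$. Let $\mathcal Q(P,t)$ be the family of $(t,\e)$-quiet squares $Q$ with $L(P,Q)\le Kt$. Then, for all $A$, $P$ and $t\ge1/\e$:
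\begin{enumerate}
\item[\rm(a)] $\mathcal Q(P,t)$ is empty if $P$ is $(t,\e)$-fresh;
\item[\rm(b)] at most $CK^2$ squares of $\mathcal Q(P,t)$ lie within $i_0$ generations of $P$;
\item[\rm(c)] $\mathcal Q(P,t)$ has at most $N_K$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by contradiction along sequences with $\e\to0$, so that $T\to\infty$. The index of the sequence is suppressed, and we pass to subsequences freely. In (b) and (c) we may assume that the charts of the squares have disjoint images, since this reduces their number by at most an absolute factor.

By Lemma~\ref{lem:local}(i), the transfer matrices among $z_P$ and the points of these charts have norm at most $\exp(CKT(1+|\omega|))$. The functions $T^{-1}\log\nm{\cdot}$ formed from them are plurisubharmonic in $(x,\omega)$, and so they are precompact in $L^1_{\rm loc}$. By Lemma~\ref{lem:LG}, for fixed $\omega\ne0$ each is, up to $o(1)$, a maximum of affine functions of $\re\omega x$ with slopes at most $2$. We may therefore assume convergence, uniformly in $|x|\le1$, for almost every $\omega$. The limits are even and subharmonic in $\omega$.

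In each part only boundedly many squares are finally considered. By the Borel--Cantelli lemma we may assume that, for almost every $\omega$, the solution $f=f_\lambda$ has $o(T)$ zeros in their discs $\Delta(z_Q,1/\e)$. For such a fixed $\omega$, Lemma~\ref{lem:LG} shows that on each chart, along a further subsequence, there is a sign $\varsigma$ with
\begin{equation}\label{eq:pure}
f=\alpha y_\varsigma+\beta y_{-\varsigma},\qquad|\beta|\le e^{-2T|\omega|}|\alpha| .
\end{equation}
This subsequence may depend on $\omega$, which does not affect conclusions about the limit functions.

\smallskip
(a) Let $p(x,\omega)=\lim T^{-1}\log|M_\lambda(z_P,\chi(x))\Gamma(\lambda)|$. The angle $\exp(-t^{3/2})$ is negligible compared with the transfer matrices. Hence, for almost every $\omega$, we get the same limit if $\Gamma$ is replaced by the unit vector in the direction of $F_\lambda(z_P)$. By \eqref{eq:pure}, $p=\varsigma\re\omega x+\mathrm{const}$ for $|x|\le1/2$. So $|\Phi_p|$ is a positive constant, which contradicts Lemma~\ref{lem:sh}(i).

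\smallskip
(b) Rescale by $z\mapsto(z-z_P)/\ell(P)$. The chains have bounded length, so we may assume that their centers and charts converge. Let $\Omega$ be the union of the limits of the discs $\Delta(z_{Q'},r_0)$ along the chains. It is connected, and $A/T^2$ converges in $\Omega$ to some $A_\infty\not\equiv0$.

For almost every $\omega$, suitably normalized, $T^{-1}\log|f|$ has a subsequential limit $u$ in $L^1_{\rm loc}(\Omega)$. This limit is harmonic, because $f$ has $o(T)$ zeros. By \eqref{eq:pure}, $(2u_z)^2=-\omega^2A_\infty$ on a chart, and hence throughout $\Omega$. Thus $\sqrt{-A_\infty}$ has a single-valued branch $h'$. Its periods vanish, since their products with almost every $\omega$ are purely imaginary. So $h$ is single-valued, and $u=\pm\re\omega h+\mathrm{const}$ with one sign in all of $\Omega$.

On each chart $h\circ\chi=\pm x+\mathrm{const}$, and the values $h(\chi(0))$ lie in a disc of radius $O(K)$. If there are more than $CK^2$ charts, two of these values are within $1/4$ of each other. After a change $x\mapsto\pm x+\xi$, we have two charts with $h\circ\chi_1=h\circ\chi_2$. Put
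\[
v(x,\omega)=\lim T^{-1}\log\nm{M_\lambda(\chi_1(x),\chi_2(x))}.
\]
In \eqref{eq:pure} the two charts have the same sign $\varsigma$, and we can normalize $f$ so that $|\alpha|=e^{o(T)}$ on both. Let $g$ be the solution which equals $y_{-\varsigma}$ on the first chart. Its Wronskian with $f$ has modulus $e^{o(T)}$. So on the second chart $g=\gamma f+\gamma'\tilde y_{-\varsigma}$, with $|\gamma'|=e^{o(T)}$.

Express the transfer matrix in the basis $f,g$. Up to $|x|\le1/2$, it is the sum of a rank one matrix of norm $|\gamma|\exp(2T\varsigma\re\omega x+o(T))$ and a matrix of norm at most $e^{o(T)}$. Since its norm is at least one,
\[
v=(2\varsigma\re\omega x+\mathrm{const})^+,\qquad|x|\le1/2,
\]
where the constant may be $-\infty$. Hence there is an absolute $\delta>0$ such that $|\Phi_v(\omega)|<\delta$ forces $v(x,\omega)=0$ for all $|x|\le1/4$. By Lemma~\ref{lem:sh}(i), this happens on a large set, and on an arc of almost every circle. By Lemma~\ref{lem:sh}(ii), $v\equiv0$ for $|x|\le1/4$. The sub-mean value inequality makes the convergence to zero locally uniform there, in contradiction with Lemma~\ref{lem:rigid}.

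\smallskip
(c) Suppose that the number of squares tends to infinity. By precompactness we can select three charts for which $T^{-1}\log\nm{M_\lambda(z_P,\chi_i(x))}$, $i=1,2,3$, have a common limit $p$. For almost every $\omega$,
\[
p=|\re\omega x-\gamma(\omega)|+\mathrm{const},\qquad|x|\le1/2,
\]
with $|\gamma|\le|\omega|/2$. Here $\Phi_p$ is a fixed odd, continuous and strictly decreasing function of $\gamma/|\omega|$. By Lemma~\ref{lem:sh}(i), $\gamma$ is odd and continuous on almost every circle, and the set $\{|\gamma|\le|\omega|/32\}$ is large.

Fix a typical $\omega$ with $|\gamma|\le|\omega|/4$. Normalize $|F(z_P)|=1$, and let $g$ be a solution such that $G(z_P)$ is a unit vector orthogonal to $F(z_P)$. Let $u_i=\lim T^{-1}\log|F(\chi_i(x))|$, and let $\varsigma_i$ be the sign in \eqref{eq:pure} on the chart $\chi_i$. We claim that
\begin{equation}\label{eq:excess}
u_i+p=2\big(\varsigma_i(\re\omega x-\gamma)\big)^+,\qquad|x|\le1/2 .
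\end{equation}
Take $\varsigma_i=+$; the other case is symmetric. Write $g=\alpha'y_++\beta'y_-$, and
\[
\max\{|\alpha|,|\alpha'|\}=e^{T(l_++o(1))},\qquad\max\{|\beta|,|\beta'|\}=e^{T(l_-+o(1))}.
\]
Then $p=\max\{\re\omega x+l_+,\,-\re\omega x+l_-\}$ and $l_--l_+=2\gamma\ge-|\omega|/2$. By \eqref{eq:pure}, $|\beta'|=e^{T(l_-+o(1))}$, and $|\beta\alpha'|$ is negligible compared with $|\alpha\beta'|$. The Wronskian of $f$ and $g$ has modulus one, so $|\alpha\beta'|=e^{o(T)}$. Thus $u_i=\re\omega x-l_-$, which proves \eqref{eq:excess}.

Let $v_{ij}=\lim T^{-1}\log\nm{M_\lambda(\chi_i(x),\chi_j(x))}$. In the basis $f,g$, the entries of this matrix are differences of products of a component of $F$ at one point and a component of $G$ at the other. Therefore
\begin{equation}\label{eq:vij}
0\le v_{ij}\le\max\{u_i+p,\,u_j+p\}\le2|\re\omega x-\gamma| .
\end{equation}
For fixed $|x|<1/4$, the odd function $\re\omega x-\gamma(\omega)$ has a zero on almost every circle, and $|\gamma|<|\omega|/4$ near that zero. By \eqref{eq:vij}, each $v_{ij}(x,\cdot)$ has a zero on almost every circle.

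If $|\gamma|\le|\omega|/32$, choose $i\ne j$ with $\varsigma_i=\varsigma_j$. By \eqref{eq:excess} and \eqref{eq:vij}, $v_{ij}(\cdot,\omega)$ vanishes on one of the four discs of radius $1/32$ centered at $\pm1/8$ and $\pm\sqrt{-1}/8$. There are twelve choices of pair and disc, so one choice works for a large set of $\omega$. Lemma~\ref{lem:sh}(ii) gives $v_{ij}\equiv0$ for $x$ in that disc. After recentering the charts, this contradicts Lemma~\ref{lem:rigid} as in (b).
\end{proof}

It remains to see that most squares are fresh.

\begin{lemma}\label{lem:fresh}
For each sufficiently small $\e$ there is $\sigma_0\in(0,1)$ such that, for $t\ge1/\e$, the squares which are not $(t,\e)$-fresh have total size at most $C_\e t^2W$, where
\[
W=\sum_{\sigma(Q)>\sigma_0}\ell(Q).
\]
\end{lemma}

\begin{proof}
Call $Q$ \emph{small} if $\sigma(Q)\le\sigma_0$. For a non-trivial solution $f$, put $\psi(Q)=\ell(Q)f'(z_Q)/f(z_Q)$. When $A\equiv0$, we have $\psi(Q)=\ell(Q)/(z_Q-w)$ for some $w\in\C\cup\{\infty\}$. Hence there are absolute constants $\rho$, $C_1$ and an integer $q$ with $2^q\ge2C_1$ such that the squares $P'$ lying $q$ generations below a square $P$ satisfy the following, with room to spare:
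\begin{enumerate}
\item[(1)] $|\psi(P')|\le\rho/4$ if $|\psi(P)|\le2\rho$, or if $P$ is the root and $f(0)=0$;
\item[(2)] whatever $\psi(P)$ is, $|\psi(P')|>\rho$ for at most $C_1$ squares $P'$.
\end{enumerate}
If $\sigma_0$ is small enough, then (1) and (2) persist for every $A$ and $|\lambda|<1/\e$, for those $P'$ which are joined to $P$ by a chain of small squares. By (1) and Cauchy's estimate, the map $\psi(P)\mapsto\psi(P')$ then contracts the disc $|\psi|\le\rho$ by the factor $1/4$.

Call a square \emph{marked} if its generation is divisible by $q$, and \emph{exposed} if it or one of its ancestors is not small. If $P$ is not exposed, then by (1) the values $\psi$ for $f_\lambda$ are bounded analytic functions of $\lambda$ at the marked squares of its chain, apart from the root. Fewer than $q$ further steps change vectors by a bounded factor, so $P$ is fresh.

Fix $\lambda$, and let $S$ be the total size of the marked exposed squares, up to some fixed generation, at which $|\psi|>\rho$ for $f_\lambda$. By (1) and (2), $S\le(q+1)W+S/2$. So the marked exposed squares at which $|\psi|>\rho$ for a set of $\lambda$ of area greater than $\e$ have total size at most $C_\e W$. Call these squares \emph{exceptional}.

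The squares lying at most $t^2+q$ generations below a non-small or exceptional square have total size at most $C_\e t^2W$. Any other exposed square $P$ has a marked, exposed, non-exceptional ancestor $P_1$ at least $t^2$ generations above it, joined to it by small squares. The solution with $\psi(P_1)=0$ has bounded values $\psi$, analytic in $\lambda$, at the marked squares of this chain. For $\lambda$ outside a set of area $\e$, its direction at $P$ differs from that of $f_\lambda$ by $O(4^{-t^2/q})$. Hence $P$ is fresh.
\end{proof}

\section{Proof of the lower estimate in Theorem~\ref{thm:main}}\label{sec:lower}

Replacing $A$ by $r^2A(rz)$ does not increase $\ZZ$. By Fatou's lemma we may therefore assume that $A$ is bounded. The sums below are then finite.

The constants are chosen in the order $\Lambda$, $K$, $i_0$, $\e$, $\sigma_0$, and all of them are absolute. Let $W$ be as in Lemma~\ref{lem:fresh}. For a parameter $t_1\ge1$, put
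\[
\Psi(s)=s\min\{1,s/t_1\},\qquad Y=\sum_{\sigma(Q)>\sigma_0}\Psi(\sigma(Q))\,\ell(Q).
\]
We first prove, with $C$ independent of $t_1$, that
\begin{equation}\label{eq:Y}
Y\le C\,\ZZ(A/\e)+\frac{C}{t_1}\,W .
\end{equation}
By \eqref{eq:cover}, $Y\le C_2\sum_{s(Q)>\sigma_0}\Psi(s(Q))\ell(Q)$, where $C_2$ is absolute. In the last sum, let $t$ be the power of $2$ with $t<s(Q)\le2t$. We split the sum into five parts.

\emph{Squares with $\sigma(Q)>\Lambda s(Q)$.} These contribute at most $Y/\Lambda$. Fix $\Lambda=4C_2$. The remaining squares are regular.

\emph{Squares with $t<1/\e$.} These contribute at most $4W/(\e^2t_1)$.

\emph{Other squares which are not $(t,\e)$-quiet.} Here $\Psi(s(Q))\le2t$. By the definition of quietness, the contribution is at most
\[
C_\e\int_{|\lambda|<1/\e}\sum_n(1-|z_n(\lambda)|)\,dm(\lambda)\le C_\e\,\ZZ(A/\e).
\]

For a quiet square $Q$, let $Q^i$ be its ancestor $i$ generations above it, and let $j=\lfloor\sqrt t/4\rfloor$. Let $P(Q)$ be $Q^j$, or the root if $Q^j$ does not exist.

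\emph{Quiet squares with $L(P(Q),Q)\le Kt$.} By Proposition~\ref{prop:pack}(a), $P(Q)$ is not fresh. In particular $P(Q)=Q^j$. By Proposition~\ref{prop:pack}(c) and Lemma~\ref{lem:fresh}, the contribution is at most
\[
\sum_t\frac{4t^2}{t_1}\,N_K\,2^{-\lfloor\sqrt t/4\rfloor}\,C_\e t^2W\le\frac C{t_1}\,W .
\]

\emph{Quiet squares with $L(P(Q),Q)>Kt$.} Let $i^*\le j$ be the least index with $L(Q^{i^*},Q)>Kt$, and put $l_i=1+\sigma(Q^i)$. Then $\sum_{i\le i^*}\min\{l_i,Kt\}\ge Kt$. The terms with $l_i<t/(i+1)^2$ add up to at most $2t\le Kt/2$, provided $K\ge4$. For the other terms we have $l_i\ge4$ and $\Psi(t)/t\le(i+1)^2\Psi(l_i)/l_i$. Hence
\[
\Psi(s(Q))\,\ell(Q)\lesssim\frac1K\sum_{\substack{i\le i^*\\(i+1)^2l_i\ge t}}(i+1)^2\,\frac{\min\{l_i,Kt\}}{l_i}\,\Psi(\sigma(Q^i))\,2^{-i}\ell(Q^i).
\]
Now fix a square $P$ and an index $i$, and sum over the squares $Q$ for which $Q^i=P$ occurs on the right. If $i\ge1$, each such $Q$ belongs to $\mathcal Q(P',t)$ for one of the two children $P'$ of $P$. By Proposition~\ref{prop:pack}, for each $t$ there are at most $\min\{2^i,\nu_i\}$ of them, where $\nu_i=CK^2$ for $i\le i_0$ and $\nu_i=2N_K$ for $i>i_0$. The sum of $\min\{l,Kt\}/l$ over the powers of two $t\le(i+1)^2l$ is $\lesssim\log(K(i+1))$. So the whole contribution is at most
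\[
\frac{CY}K\sum_{i\ge0}(i+1)^2\log(K(i+1))\min\{1,2^{-i}\nu_i\}.
\]
Given $K$, choose $i_0$ so that the part of the series with $i>i_0$ is at most $1$. The part with $i\le i_0$ is $\lesssim\log^4K$, whatever $i_0$ is. For a large absolute $K$, the contribution is therefore at most $Y/(4C_2)$.

Adding the five parts and absorbing $Y/2$, we obtain \eqref{eq:Y}. By \eqref{eq:cover}, $W\asymp\mu\{\sigma>\sigma_0\}$ and
\begin{equation}\label{eq:hi}
X:=\int_{\{\sigma>t_1\}}\sigma\,d\mu\le C\,\ZZ(A/\e)+\frac C{t_1}\,W .
\end{equation}
Apply Proposition~\ref{prop:mod} to the coefficient $R_1A$, where $R_1=(c_0/\sigma_0)^2$, with $t=R_1^{1/2}t_1$. This gives
\begin{equation}\label{eq:lo}
W\le C_{t_1}\ZZ(R_1A)+CX ,
\end{equation}
where again $C$ does not depend on $t_1$. Fix $t_1$ large and put $R=\max\{R_1,1/\e\}$. Then \eqref{eq:hi} and \eqref{eq:lo} imply $W+X\lesssim\ZZ(RA)$. Consequently
\[
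\int_{\{a>1\}}|A|^{1/2}\,dm\le\int_{\{\sigma>\sigma_0\}}\sigma\,d\mu\lesssim t_1W+X\lesssim\ZZ(RA).
\]
Replacing $A$ by $A/R$ completes the proof. \qed

\section{Proofs of Corollaries~\ref{cor:norm} and~\ref{cor:zeros}}

Theorem~\ref{thm:main}, applied to $RA$, gives
\begin{equation}\label{eq:R}
c\int_{\{a>C/R\}}a^{1/2}\,d\mu\le\frac{\ZZ(RA)}{R^{1/2}}\le\sup_{|\lambda|\le R}\frac{\Z(\lambda A)}{R^{1/2}}\le C\int_{\{a>c/R\}}a^{1/2}\,d\mu .
\end{equation}
Letting $R\to\infty$ proves the first formula of Corollary~\ref{cor:norm}. Integration against $R^{-1/2-p}\,dR$ proves the second. A change of variable shows that the measure $a^p\,d\mu$ formed with $A_\kappa$ is carried by $\varphi_\kappa$ to $a^p|\varphi_\kappa'|\,d\mu$. A measure is a Carleson measure exactly when the integrals of $|\varphi_\kappa'|$ against it are bounded. This proves the last assertion of Corollary~\ref{cor:norm}, and, with \eqref{eq:R}, also Corollary~\ref{cor:zeros}(iii).

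Parts (i) and (ii) of Corollary~\ref{cor:zeros} follow from \eqref{eq:R} and the next lemma. Its proof splits a reproducing formula, as in Jones's distance formula for the Bloch space \cite{GZ}.

\begin{lemma}\label{lem:split}
If $\int_{\{a>t\}}|A|^{1/2}\,dm<\infty$, then $A=A_1+A_2$ with $A_1\in\A$ and $\nm{A_2}_{H^\infty_2}\lesssim t$. Conversely, such a decomposition with $\nm{A_2}_{H^\infty_2}\le t/2$ makes the integral finite.
\end{lemma}

\begin{proof}
For the converse, note that $|A|\le2|A_1|$ on $\{a>t\}$. For the direct part, let $\mathcal S$ be the family of squares with $s(Q)^2>Ct$, where $C$ is large. By \eqref{eq:cover} and \eqref{eq:sub}, $\sum_{\mathcal S}s(Q)\ell(Q)<\infty$. In particular $A\in H^\infty_4$, so
\[
A(z)=\frac5\pi\int_\D\frac{A(\zeta)(1-|\zeta|^2)^4}{(1-\overline\zeta z)^6}\,dm(\zeta).
\]
Let $A_1$ be the integral over the top halves of the squares in $\mathcal S$, and $A_2$ the rest. We use the standard estimates for integrals of powers of $|1-\overline\zeta z|$. The term coming from $Q^+$ is $\lesssim s(Q)^2\ell(Q)^4|1-\overline z_Qz|^{-6}$, and its square root has integral $\lesssim s(Q)\ell(Q)$. Thus $A_1\in\A$. Finally,
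\[
|A_2(z)|\lesssim t\int_\D\frac{(1-|\zeta|^2)^2}{|1-\overline\zeta z|^6}\,dm(\zeta)\lesssim\frac t{(1-|z|^2)^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:nev}}

Let $S_jh(\zeta)^2$ be the integral of $|h^{(j)}(z)|^2(1-|z|^2)^{2j-2}$ over a Stolz angle of fixed aperture with vertex $\zeta\in\partial\D$.

\begin{oldtheorem}[\protect{\cite{AB}}]\label{th:area}
If $h$ is analytic in $\D$ and $h(0)=h'(0)=0$, then $\nm{h}_{H^1}\asymp\nm{S_1h}_{L^1}\asymp\nm{S_2h}_{L^1}$.
\end{oldtheorem}

If $\mathcal F_R$ is bounded, then $\Z(\lambda A)$ is bounded for $|\lambda|\le R$, by Jensen's formula. By \eqref{eq:R} and Lemma~\ref{lem:split}, $A=A_1+g''$ with $A_1\in\A$ and $\nm{g''}_{H^\infty_2}\lesssim1/R$. Since $\mathcal F_R$ increases with $R$, both assertions of the theorem reduce to the following claim, in which $c_2\le1/4$ is a small absolute constant.

\smallskip
\emph{If $A=A_1+g''$ with $A_1\in\A$ and $R\nm{g''}_{H^\infty_2}\le c_2$, then $\mathcal F_R$ is bounded if and only if $g\in H^1$.}
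\smallskip

We may assume that $g(0)=g'(0)=0$. For $|\lambda|\le R$, let $u=u_\lambda$ solve $u''+\lambda g''u=0$ with $u(0)=1$ and $u'(0)=0$. Comparison in the Riccati equation along radii shows that $u$ has no zeros and that
\begin{equation}\label{eq:bloch}
|u'(z)/u(z)|\le c_2|z|/(1-|z|^2).
\end{equation}

Write $f\in\mathcal F_R$ as $f=uv$, so that $(u^2v')'=-\lambda A_1u^2v$. On a fixed radius put
\[
J(r)=\int_r^1|u|^{-2}\,d\rho,\qquad\mathcal E=|v|+J|u^2v'| .
\]
By \eqref{eq:bloch}, $J|u|^2\asymp1-r$. Hence $\mathcal E'\lesssim(1-r)|\lambda A_1|\mathcal E$ and $\mathcal E\asymp(1-r)^{1/2}|F|/|u|$. Let $\sigma^{(1)}(Q)$ be the quantity $\sigma(Q)$ formed with $A_1$. While the radius crosses $Q^+$, the function $\log\mathcal E$ increases by at most $C_R\,\sigma^{(1)}(Q)$. This follows from the differential inequality if $\sigma^{(1)}(Q)\le1$, and from Lemma~\ref{lem:local}(i) otherwise. Integrating over the radii and using \eqref{eq:cover} and \eqref{eq:sub}, we get
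\[
m(r,v)\le C+C_R\int_\D|A_1|^{1/2}\,dm .
\]
For the solution with $f(0)=1$ and $f'(0)=0$ we also have $m(r,1/v)\le m(r,v)$, by Jensen's formula. Thus $\mathcal F_R$ is bounded if and only if $m(r,u_\lambda)$ is bounded for $|\lambda|\le R$ and $0<r<1$.

Put $h=\log u_\lambda$. As a function of $\lambda$, $h(z)=-\lambda g(z)+O(\lambda^2)$. Therefore $R|g(z)|$ is at most four times the mean of $\log^+|u_\lambda(z)|$ over $|\lambda|=R$. If $m(r,u_\lambda)$ is bounded, it follows that $g\in H^1$.

Conversely, $h''=-\lambda g''-(h')^2$, and \eqref{eq:bloch} gives $S_2h\le R\,S_2g+c_2S_1h$. The same inequality holds for the dilates of $h$ and $g$. For small $c_2$, Theorem~\ref{th:area} lets us absorb the last term, as the quadratic term is absorbed in \cite{BJ}. We obtain $\nm{h}_{H^1}\lesssim R\nm{g}_{H^1}$. So $m(r,u_\lambda)$ is bounded when $g\in H^1$. This proves the claim, and the theorem. \qed

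\end{document}
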